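\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bk}{\Bbbk}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title{A transcendental dynamical degree by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a rational selfmap of the projective plane, defined over every field, with transcendental dynamical degree. The proof uses neither blowups nor the Subspace Theorem.
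\end{abstract}

\maketitle

\section*{Introduction}

A dominant rational map $f\colon\bP^2\dashrightarrow\bP^2$ is given by three forms of the same degree $\deg f$ with no common factor. Degrees are submultiplicative under composition, so the limit $\lambda(f):=\lim_{n\to\infty}(\deg f^n)^{1/n}$ exists. It is called the \emph{dynamical degree} of $f$.

This number is an algebraic integer when $f$ is birational~\cite{DF01} or polynomial~\cite{FJ07}. Bell, Diller and Jonsson~\cite{BDJ20} discovered that it can nevertheless be transcendental, over any field of characteristic other than two. We give a short and elementary proof of their theorem, with no restriction on the field.

\begin{mainthm}
Over every field $\bk$, some dominant rational selfmap of $\bP^2_\bk$ has transcendental dynamical degree.
\end{mainthm}

Our example differs from those of~\cite{BDJ20}. In affine coordinates it is
\begin{equation*}
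  f(x,y)=\left(y,\ \frac{y}{x^2}\cdot\frac{y^2+y+1}{y^2+1}\right),
\end{equation*}
and $\lambda(f)\approx3.12$ for every $\bk$.

\subsection*{Strategy of the proof}
Iterating $f$ amounts to solving a recurrence of order two. In \S\ref{S1} we count the zeros and poles of its terms, and find that $\alpha=(1+\ii\sqrt7)/(2\lambda(f))$ satisfies
\begin{equation*}
  \sum_{j=1}^\infty|\im\alpha^j|=\frac{\sqrt7}{4}.\tag{$\star$}
\end{equation*}

In \S\ref{S2} we show that this is impossible for algebraic $\alpha$. Each convergent to $\frac1\pi\arg\alpha$ would give a point close to the origin at which a certain power series in four variables takes an algebraic value of controlled size. Having five numbers that depend on only four parameters, we can find by linear algebra a polynomial in them that is too small for Liouville's inequality. The one delicate point is that this polynomial must not vanish, although $\alpha$ and $\bar\alpha$ have the same modulus and so no single monomial dominates. Lemma~\ref{L:slope} takes care of this.

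The only number theory we quote consists of the basic formulas for continued fractions and the equidistribution of irrational rotations; see~\cite[Chapters~X and~XXIII]{HW}.

\subsection*{Context}
The overall plan comes from~\cite{BDJ20}: perturb a monomial map of the kind studied in~\cite{Fav03,HP07}, derive an equation like~($\star$), and exploit the near periodicity of its signs. The equation is obtained there from the action of the map on b-divisors. Bell, Diller, Jonsson and Krieger~\cite{BDJK} obtain theirs by following a line through toric blowups. Our count is a one-variable version of the latter idea, and an instance of Halburd's method~\cite{Hal17} for recurrences.

The transcendence proofs in~\cite{BDJ20,BDJK} rest on two deep theorems on unit equations~\cite{Eve84,ESS02}, both descended from the Subspace Theorem. The statement we need, Theorem~\ref{T:trans} below, is not new. It follows from work of Luca, Ouaknine and Worrell~\cite{LOW}, and Shirmohammadi and Worrell~\cite{SW} prove a more general result. Nguyen~\cite{Ngu26} places the approximations of~\cite{BDJ20} in a general framework. These three papers also rely on the Subspace Theorem.

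We use instead the older method of Mahler~\cite{Mah29}, in the form that Loxton and van der Poorten~\cite{LvdP77} devised for Hecke--Mahler series of arbitrary irrational slope; see also~\cite{BL23}. Their result concerns the value at one point, whereas~($\star$) combines values at two conjugate points. Masser~\cite{Mas99} treated several points when the slope is quadratic. What we add is the example and the nonvanishing argument of \S\S\ref{S:slope}--\ref{S:nonzero}, which handles two conjugate points without assuming that the slope is quadratic.

\section{The degrees of the iterates}\label{S1}

\subsection{Setup}
Let $R(y)=(y^2+y+1)/(y^2+1)$. The numerator and denominator differ by $y$, so they are coprime in every characteristic. Hence
\begin{equation*}
  \deg R=2\quad\text{and}\quad R(0)=R(\infty)=1.
\end{equation*}
The map $f$ is dominant, since its components generate the field $\bk(x^2,y)$. We have $f^n=(x_n,x_{n+1})$, where
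\begin{equation}\label{e:rec}
  x_0=x,\qquad x_1=y,\qquad x_{n+1}=x_n\,x_{n-1}^{-2}\,R(x_n).
\end{equation}
Let $e_n$ be the degree of $x_n$ as a rational function of $y$ over an algebraic closure $K$ of $\bk(x)$.

Define integers $c_j$ by $c_0=0$, $c_1=1$ and $c_{j+1}=c_j-2c_{j-1}$. Then
\begin{equation}\label{e:c}
  c_j=\frac{2}{\sqrt7}\im\zeta^j,\quad\text{where}\quad\zeta=\frac{1+\ii\sqrt7}{2}.
\end{equation}
For $j\ge1$ the integer $c_j$ is odd, hence nonzero. In particular $\zeta^j\notin\R$.

\subsection{Counting zeros and poles}

\begin{proposition}\label{P:count}
For all $n\ge1$, we have $e_n=|c_n|+2\sum_{j=1}^{n-1}|c_{n-j}|\,e_j$.
\end{proposition}

\begin{proof}
Fix $p\in\bP^1(K)$. Put $\nu_n=\ord_px_n$, $\mu_0=\ord_py$, and $\mu_n=\ord_pR(x_n)$ for $n\ge1$. By~\eqref{e:rec},
\begin{equation*}
  \nu_0=0,\qquad\nu_1=\mu_0,\qquad\nu_{n+1}=\nu_n-2\nu_{n-1}+\mu_n.
\end{equation*}
If $n\ge1$ and $\nu_n\ne0$, then $\mu_n=0$, because $R(0)=R(\infty)=1$. Suppose that $j$ is the first index with $\mu_j\ne0$. Then $\nu_n=0$ for $n\le j$, and induction gives $\nu_n=c_{n-j}\mu_j\ne0$ and $\mu_n=0$ for all $n>j$. So at most one $\mu_j$ is nonzero, and whether or not there is one,
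\begin{equation*}
  |\nu_n|=\sum_{j=0}^{n-1}|c_{n-j}|\,|\mu_j|.
\end{equation*}
Now sum over $p$. We have $\sum_p|\ord_p\varphi|=2\deg\varphi$ for every $\varphi\in K(y)^\times$, while $\deg y=1$ and $\deg R(x_j)=2e_j$. The formula follows.
\end{proof}

\subsection{The equation for the dynamical degree}

\begin{proposition}\label{P:lambda}
The number $\alpha=\zeta/\lambda(f)$ satisfies $|\alpha|<1$ and Equation~$(\star)$.
\end{proposition}

\begin{proof}
Since $x_{n+1}(x,y)=x_n(y,\,yR(y)/x^2)$, the degree of $x_{n+1}$ as a function of $x$ is $2e_n$. Thus, for $n\ge1$, the numerator and denominator of $x_n$ in lowest terms have total degree at most $e_n+2e_{n-1}$. Clearing denominators in $f^n=[1:x_n:x_{n+1}]$ gives
\begin{equation*}
  e_n\le\deg f^n\le e_{n+1}+3e_n+2e_{n-1}.
\end{equation*}
Hence $1/\lambda(f)$ is the radius of convergence of $\sum e_nz^n$.

The series $\Delta(z):=2\sum_{j\ge1}|c_j|z^j$ converges for $|z|<|\zeta|^{-1}=1/\sqrt2$, and $\Delta(\frac12)>1$. So $\Delta(t)=1$ for some $t\in(0,\frac12)$, and then $|\Delta(z)|<1$ for $|z|<t$. Proposition~\ref{P:count} says that
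\begin{equation*}
  1+2\sum_{n\ge1}e_nz^n=\frac1{1-\Delta(z)}.
\end{equation*}
The right side is holomorphic for $|z|<t$ and has a pole at $t$, so $t=1/\lambda(f)$. Thus $|\alpha|=t\sqrt2<1$, and~\eqref{e:c} turns $\Delta(t)=1$ into~($\star$).
\end{proof}

\section{Transcendence}\label{S2}

If $\lambda(f)$ were algebraic, then so would be $\alpha=\zeta/\lambda(f)$. The Main Theorem therefore follows from Proposition~\ref{P:lambda} and the next result.

\begin{theorem}\label{T:trans}
Let $\alpha$ be an algebraic number with $|\alpha|<1$ and $\alpha^j\notin\R$ for all $j\ge1$. Then $\sigma:=\sum_{j\ge1}|\im\alpha^j|$ is transcendental.
\end{theorem}

\subsection{Setup}
We assume throughout this section that $\sigma$ is algebraic, and seek a contradiction. Say that a number has \emph{size at most $d$} if it is the value at $(\alpha,\bar\alpha,\ii\sigma)$ of an integer polynomial of degree at most $d$ whose coefficients have absolute values summing to at most $e^d$. Here is Liouville's inequality.

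\begin{lemma}\label{L:Liouville}
There is a constant $C$ such that $|\gamma|\ge e^{-Cd}$ for every $d\in\Z_{>0}$ and every nonzero $\gamma$ of size at most $d$.
\end{lemma}

\begin{proof}
Let $b\in\Z_{>0}$ be a common denominator for $\alpha,\bar\alpha,\ii\sigma$, and let $H\ge1$ bound the moduli of their conjugates. Then $b^d\gamma$ is a nonzero algebraic integer in the fixed number field $\Q(\alpha,\bar\alpha,\ii\sigma)$. Its conjugates have modulus at most $(ebH)^d$, and their product has modulus at least $1$.
\end{proof}

Conjugating $\alpha$ if necessary, write $\alpha=re^{\pi\ii\theta}$ with $0<r<1$ and $\theta\in(0,1)\setminus\Q$. Let $\theta=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$. Recall that $(q_k,p_k)$ and $(q_{k+1},p_{k+1})$ form a basis of $\Z^2$, and that
\begin{gather}
  q_k\theta-p_k=(-1)^k\eps_k,\quad\text{where}\quad\frac1{2q_{k+1}}<\eps_k<\frac1{q_{k+1}},\label{e:cf1}\\
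  \omega_k:=\frac{\eps_{k+1}}{\eps_k}=[0;a_{k+2},a_{k+3},\dots],\qquad
  \frac{q_{k+1}}{q_k}=[a_{k+1};a_k,\dots,a_1].\label{e:cf2}
\end{gather}
When $k$ is understood, we write $p,q,\eps$ for $p_k,q_k,\eps_k$, and $p',q',\eps'$ for $p_{k+1},q_{k+1},\eps_{k+1}$.

\subsection{Algebraic values of a power series}
For irrational $\omega\in(0,1)$ and $\bz=(z_1,z_2,z_3,z_4)$, set
\begin{equation*}
  \Phi_\omega(z_1,z_2):=2\sum_{m\ge1}z_1^{\lceil m\omega\rceil}z_2^m,\qquad
  G_\omega(\bz):=(1-z_3)\Phi_\omega(z_1,z_2)-(1-z_1)\Phi_\omega(z_3,z_4).
\end{equation*}
For each $k\ge1$, put
\begin{equation*}
  u:=r^qe^{\pi\ii\eps},\qquad v:=r^{q'}e^{-\pi\ii\eps'},\qquad
  \xi_k:=(u,v,\bar u,\bar v),\qquad Y_k:=G_{\omega_k}(\xi_k).
\end{equation*}

\begin{lemma}\label{L:Y}
The coordinates of $\xi_k$ have size at most $q'$, and $Y_k$ has size at most $3q$. Moreover $0<|Y_k|=O(r^{q'})$.
\end{lemma}

\begin{proof}
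If $k$ is odd, replace $(\alpha,\theta,p,p')$ by $(\bar\alpha,-\theta,-p,-p')$ during this proof; this changes neither $\sigma$ nor the notion of size. Then $q\theta-p=\eps$ and $q'\theta-p'=-\eps'$. So $u=(-1)^p\alpha^q$ and $v=(-1)^{p'}\alpha^{q'}$, which proves the first assertion.

We have $\sigma=\im S$, where $S=\sum_{j\ge1}(-1)^{\lfloor j\theta\rfloor}\alpha^j$. If $A$ denotes the sum of the first $q$ terms of $S$, then
\begin{equation*}
  (1-u)S=A+\sum_{j>q}\left((-1)^{\lfloor j\theta\rfloor}-(-1)^{\lfloor j\theta-\eps\rfloor}\right)\alpha^j
  =A+2\sum_{(j,h)}(-1)^h\alpha^j,
\end{equation*}
the last sum being over all $(j,h)\in\Z^2$ with $j>q$ and $0<j\theta-h<\eps$. Write $(j,h)=l(q,p)+m(q',p')$ with $l,m\in\Z$. Then $(-1)^h\alpha^j=u^lv^m$ and $j\theta-h=\eps(l-m\omega_k)$. So $0<j\theta-h<\eps$ exactly when $m\ne0$ and $l=\lceil m\omega_k\rceil$. In that case $j>q$ if $m>0$, and $j<0$ if $m<0$. Therefore
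\begin{equation*}
  (1-u)S=A+\Phi_{\omega_k}(u,v).
\end{equation*}
Multiplying by $1-\bar u$ and subtracting the complex conjugate, we get
\begin{equation*}
  Y_k=2\ii\sigma(1-u)(1-\bar u)-(1-\bar u)A+(1-u)\bar A.
\end{equation*}
This has size at most $3q$, since $2q+1\le3q$ and $4q+8\le e^{3q}$.

The bound $|Y_k|=O(|v|)=O(r^{q'})$ is clear from the definition of $G_\omega$. Finally, each monomial of $\Phi_{\omega_k}(u,v)$ has the form $u^lv^m=r^je^{\pi\ii t}$ with $0<t<\eps<1$, so
\begin{equation*}
  \im\left((1-\bar u)u^lv^m\right)=r^j\left(\sin\pi t+r^q\sin\pi(\eps-t)\right)>0.
\end{equation*}
As $Y_k$ is $4\ii$ times the sum of these numbers, it is nonzero.
\end{proof}

\begin{corollary}\label{C:bounded}
There is an integer $B$ such that $a_{k+1}\le q_{k+1}/q_k\le B$ for all $k$.
\end{corollary}

\begin{proof}
Lemmas~\ref{L:Liouville} and~\ref{L:Y} give $e^{-3Cq}\le|Y_k|=O(r^{q'})$, so $q'/q$ is bounded.
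\end{proof}

\subsection{Choice of a slope}\label{S:slope}
The infinite continued fractions $[0;b_1,b_2,\dots]$ with $1\le b_h\le B$ form a compact set of irrational numbers, in which convergence means convergence of each $b_h$. This set contains all the $\omega_k$, and hence the set $\Omega$ of their subsequential limits. By a \emph{trigonometric polynomial} we mean a finite linear combination of the functions $e^{\pi\ii(ls+mt)}$, $l,m\in\Z$.

\begin{lemma}\label{L:slope}
There exists $\omega\in\Omega$ with the following property. For every open interval $I\ni\omega$ and every nonzero trigonometric polynomial $T(s,t)$, there is an integer $d$ such that
\begin{equation*}
  \omega_k\in I\quad\text{and}\quad|T(\eps_k,\eps_{k+1})|\ge\eps_k^{\,d}\quad\text{for infinitely many $k$.}
\end{equation*}
\end{lemma}

\begin{proof}
Recall that $\eps_{k+1}=\omega_k\eps_k$. Suppose first that $\Omega$ is infinite, and let $\omega$ be a non-isolated point of $\Omega$. Let $T_0$ be the lowest nonzero homogeneous part of the Taylor series of $T$ at the origin, and call its degree $d-1$. Since $\Omega\cap I$ is infinite, it contains some $\eta$ with $T_0(1,\eta)\ne0$. Along a subsequence with $\omega_k\to\eta$ we have $T(\eps_k,\eps_{k+1})\sim T_0(1,\eta)\eps_k^{d-1}$, which suffices.

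Now suppose that $\Omega$ is finite. Choose $h$ so that the points of $\Omega$ are distinguished by their first $h$ partial quotients. For large $k$, the first $h+1$ partial quotients of $\omega_k$ are those of a point of $\Omega$. So, far enough out in the sequence $(a_k)$, any $h$ consecutive terms determine the next, and the sequence is eventually periodic. Hence $\omega_k$ takes some value $\omega$ infinitely often. The entire function $s\mapsto T(s,\omega s)$ is not identically zero, because the frequencies $l+m\omega$ are distinct. We take $d$ larger than its order of vanishing at $s=0$.
\end{proof}

Fix such an $\omega$ from now on.

\subsection{Nonvanishing}\label{S:nonzero}
The next lemma is proved by an argument of Hecke~\cite{Hec22}.

\begin{lemma}\label{L:Hecke}
If $P\in\Z[\bz,w]$ is nonzero, then so is the power series $P(\bz,G_\omega(\bz))$.
\end{lemma}

\begin{proof}
Suppose that $P(\bz,G_\omega)=0$, an identity in the domain $\Z[z_1,z_3][[z_2,z_4]]$. Substitute in turn $z_4=0$, $z_3=0$ and $z_1=-1$, each time first dividing $P$ by the largest possible power of $z_4$, $z_3$ or $z_1+1$. This gives a nontrivial polynomial equation over $\Z[z]$ for the function
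\begin{equation*}
  g(z):=\Phi_\omega(-1,z)=2\sum_{m\ge1}(-1)^{\lceil m\omega\rceil}z^m,\qquad|z|<1.
\end{equation*}
So $g$ is bounded near every point of the unit circle where the leading coefficient of the equation is nonzero.

On the other hand, $m\omega$ is equidistributed modulo $2$. For odd $n$, the Ces\`aro means of the sequence $(-1)^{\lceil m\omega\rceil}e^{-\pi\ii nm\omega}$, $m\ge1$, therefore tend to
\begin{equation*}
  \frac12\int_0^2(-1)^{\lceil t\rceil}e^{-\pi\ii nt}\,dt=\frac{2\ii}{\pi n}.
\end{equation*}
So do its Abel means; that is, $(1-s)g(se^{-\pi\ii n\omega})\to4\ii/(\pi n)$ as $s\uparrow1$. Thus $g$ is unbounded near infinitely many points of the circle, a contradiction.
\end{proof}

\begin{proposition}\label{P:nonzero}
Let $P\in\Z[\bz,w]$ be nonzero, and let $N$ be the order of vanishing of $E:=P(\bz,G_\omega(\bz))$ at the origin. Then $0<|P(\xi_k,Y_k)|=O(r^{Nq_k})$ along an infinite sequence of indices $k$.
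\end{proposition}

\begin{proof}
By Lemma~\ref{L:Hecke}, $N$ is finite. Let $E_{lm}$ be the part of $E$ that is homogeneous of degree $l$ in $(z_1,z_3)$ and of degree $m$ in $(z_2,z_4)$. Let $\Pi$ be the finite set of pairs $(l,m)$ with $E_{lm}\ne0$ and $l+m\le BN$. The least value of $l+m$ on $\Pi$ is $N$. For $(l,m)\in\Pi$, the trigonometric polynomial
\begin{equation*}
  T_{lm}(s,t):=E_{lm}(e^{\pi\ii s},e^{-\pi\ii t},e^{-\pi\ii s},e^{\pi\ii t})
\end{equation*}
is nonzero, since distinct monomials of $E_{lm}$ give distinct frequencies.

Choose an open interval $I\ni\omega$ on which the functions $\eta\mapsto\lceil m\eta\rceil$, $1\le m\le BN$, are constant. If $\omega_k\in I$, then $P(\bz,G_{\omega_k}(\bz))$ and $E$ have the same terms of degree at most $BN$. The functions $P(\bz,G_{\omega_k}(\bz))$ are bounded on the polydisk $\max|z_h|\le\frac12$, uniformly in $k$, and the coordinates of $\xi_k$ have modulus at most $r^q$. So for large $k$ with $\omega_k\in I$, Cauchy's estimates give
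\begin{equation}\label{e:expand}
  P(\xi_k,Y_k)=\sum_{(l,m)\in\Pi}r^{lq+mq'}\,T_{lm}(\eps,\eps')+O\bigl(r^{(BN+1)q}\bigr).
\end{equation}
The right side is $O(r^{Nq})$, and it remains to show that it is nonzero infinitely often.

Apply Lemma~\ref{L:slope} to $I$ and the product of the $T_{lm}$, $(l,m)\in\Pi$. Each factor is bounded on $\R^2$, and $\eps>1/(2Bq)$ by~\eqref{e:cf1}. We obtain $c>0$, $d$, and an infinite sequence of $k$ with $\omega_k\in I$ along which
\begin{equation}\label{e:lower}
  |T_{lm}(\eps,\eps')|\ge cq^{-d}\quad\text{for all $(l,m)\in\Pi$.}
\end{equation}
Pass to a subsequence along which each of $a_{k+1},a_k,a_{k-1},\dots$ is eventually constant. By~\eqref{e:cf2}, $q'/q$ then converges to an infinite continued fraction, hence to an irrational number $\rho\in[1,B]$.

The numbers $l+m\rho$, $(l,m)\in\Pi$, are therefore distinct. The smallest of them, say $l_0+m_0\rho$, is at most $BN$. So for some $\delta>0$, every term on the right of~\eqref{e:expand} other than the one indexed by $(l_0,m_0)$, including the error term, is $O(r^{l_0q+m_0q'+\delta q})$. By~\eqref{e:lower}, the term indexed by $(l_0,m_0)$ has modulus at least $cq^{-d}r^{l_0q+m_0q'}$. It dominates for large $k$ in our sequence, so $P(\xi_k,Y_k)\ne0$.
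\end{proof}

\subsection{The auxiliary polynomial}
Fix an integer $M>4BC/\log(1/r)$, and put $D=120M^4$. A polynomial $P(\bz,w)$ of degree at most $D$ has
\begin{equation*}
  \binom{D+5}{5}>\frac{D^5}{120}=(MD)^4
\end{equation*}
coefficients. Requiring $P(\bz,G_\omega(\bz))$ to vanish to order at least $MD$ at the origin imposes at most $(MD)^4$ homogeneous linear conditions on them, with integer coefficients. So some nonzero $P\in\Z[\bz,w]$ meets this requirement.

By Lemma~\ref{L:Y} and Corollary~\ref{C:bounded}, $Y_k$ and the coordinates of $\xi_k$ have size at most $3Bq_k$. Since $P$ is fixed, $P(\xi_k,Y_k)$ has size at most $4BDq_k$ for large $k$. Lemma~\ref{L:Liouville} and Proposition~\ref{P:nonzero} now give
\begin{equation*}
  e^{-4BCDq_k}\le|P(\xi_k,Y_k)|=O\bigl(r^{MDq_k}\bigr)
\end{equation*}
for infinitely many $k$, contrary to the choice of $M$. This proves Theorem~\ref{T:trans}, and with it the Main Theorem.\qed

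\end{document}
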